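\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\eps}{\varepsilon}

\title{Algebraic arcs determine Moser's worm constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
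Moser's worm constant $\mu$ is the infimum area of a planar set, convex or not, that holds a congruent copy of each unit arc.
Polygonal arcs say nothing about $\mu$, because one null set holds copies of all of them.
In 1979 Marstrand proved that $\mu>0$ and left open whether a null set can hold copies of all algebraic curves.
We show that algebraic unit arcs require the full area $\mu$, and that polynomial arcs of degree $d$ require area $\mu-O((\log\log d)^{-1/3})$.
Finitely many polygonal arcs also determine $\mu$ to any given accuracy, once each may be bent by a polynomial of degree $13$.
Thus the finite-family method for convex covers has a complete counterpart for unrestricted covers.
We also answer Marstrand's question in every dimension.
The proofs use no computer assistance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Leo Moser's worm problem of 1966 concerns planar sets that hold a congruent
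copy of each arc of length one \cite{moser}. Write $\mu$ for the infimum of
their areas and $\alpha$ for the infimum over the convex ones. Neither number
is known. Most work treats $\alpha$. This paper is about $\mu$, where the
shape of the cover is unrestricted.

\paragraph{Convex covers.}
Lower bounds for $\alpha$ come from finite families of test arcs.
Khandhawit, Pagonakis and Sriswasdi \cite{kps} reached $0.232239$ in this way,
and Keller \cite{keller} reached $0.239$ with four polygonal arcs.
Keller also found a quadrilateral cover of area $0.24633\ldots$, improving on
the sector of Panraksa and Wichiramala \cite{pw} and the nonconvex cover of
Norwood and Poole \cite{np}. Hence $\mu\le\alpha\le0.24633\ldots$.

\paragraph{Unrestricted covers.}
Without convexity, finite families are useless, since a finite union of arcs
has area zero. Many infinite families are no better.
Besicovitch and Rado \cite{br} and Kinney \cite{kinney} packed circles of all
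radii into a null set. Ward \cite{ward} packed all polygonal arcs, and Davies
\cite{davies} did so by translations alone. Sawyer \cite{sawyer} packed any
continuously differentiable one-parameter family of curves.

In the other direction, Marstrand \cite{marstrand} proved that $\mu>0$.
F\"assler and Orponen \cite{fo} strengthened this to a modulus estimate.
These results use infinite-dimensional families of test curves and give a
small unspecified constant. Marstrand recorded the corresponding question for
algebraic curves as open \cite[Introduction]{marstrand}.
Recent maximal estimates for multi-parameter families of plane curves
\cite{cgy,zahl} are closely related, and have been applied to Nikodym-type sets
\cite{nikodym}. We expect that they too give some positive area for suitable
planar algebraic families. They do not identify that area, and we do not use them.

We prove that algebraic arcs lose nothing at all. Let $\mu_d$ be the infimum
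area of a set that holds a congruent copy of each unit arc parametrized by
polynomials of degree at most $d$. \Cref{tab:summary} compares the results.

\begin{table}[!htbp]
  \centering
  \small
  \begin{tabular}{lcc}
    \toprule
    Family of unit arcs & Infimum area of a cover & References\\
    \midrule
    Polygonal & $0$ & \cite{ward,davies}\\
    Polynomial of degree at most $2$ & $0$ & \cite{sawyer}\\
    All & $\mu>0$ & \cite{marstrand}\\
    \midrule
    Polynomial of degree at most $13$ & positive & \cref{thm:null}\\
    Polynomial of degree at most $d$ & $\mu-O((\log\log d)^{-1/3})$ & \cref{thm:main}\\
    Algebraic, analytic or smooth & $\mu$ & \cref{thm:main}\\
    \bottomrule
  \end{tabular}
  \caption{Unrestricted planar covers. Arcs of degree at most $2$ lie on lines
  or parabolas, which form a one-parameter family up to congruence.}
  \label{tab:summary}
\end{table}

\begin{theorem}\label{thm:main}
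\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for every $d\ge3$,
\[
  \mu-\frac{C}{(\log\log d)^{1/3}}\le\mu_d\le\mu .
\]
In particular, a planar set that holds a congruent copy of every algebraic
unit arc has outer area at least $\mu$.
\item[(b)] For every $\eps>0$ there is a finite family $\cF$ of polygonal arcs
with the following property. Suppose that a planar set holds a congruent copy
of every arc $\gamma+Q$ of length at most one, where $\gamma\in\cF$ and $Q$ is
a polynomial map of degree at most $13$. Then its outer area is at least $\mu-\eps$.
\end{enumerate}
Both lower bounds remain true if each arc need only be covered for almost
every value of its parameter.
\end{theorem}

Part (b) is the unrestricted form of the finite-family method. Each test arc
is replaced by a family with $28$ real parameters, and this number does not
grow as $\eps\to0$. Without these parameters the area would be zero.

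The first half of the proof works in every dimension. It gives the following
answer to Marstrand's question.

\begin{theorem}\label{thm:null}
Let $n\ge2$ and $D=2n(n+1)+1$.
\begin{enumerate}
\item[(a)] There is $c_n>0$ such that a subset of $\R^n$ that holds a congruent
copy of every polynomial unit arc of degree at most $D$ has outer measure at least $c_n$.
\item[(b)] Let $E\subseteq\R^n$ be null and let $\gamma:[0,1]\to\R^n$ be continuous.
For almost every polynomial map $Q$ of degree at most $D$, the set
$\{t:g(\gamma(t)+Q(t))\in E\}$ is null for every rigid motion $g$.
\end{enumerate}
\end{theorem}

We first add a random polynomial to an arbitrary arc. We show that, in all
placements at once, the time the new arc spends in an open set is controlled
by a smoothed copy of that set. A second moment estimate handles one short
piece of the arc, and the independence of its positions and velocities at
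separated times amplifies this estimate. The amplification adapts the idea of
sampling with limited independence \cite{bellare}. Part (b) of
\cref{thm:null} is a prevalence statement in the sense of \cite{hsy}.

We then turn a cover of the test arcs into a cover of all arcs. Random detours
force almost all of an arc into dyadic squares that the given cover nearly
fills. At scale $2^{-k}$ there are only $O(k)$ exceptional pieces. The area
needed to cover them is $k$ times a term of a convergent series, so it is small
at a suitable scale. The use of small perturbations to defeat every placement
goes back to \cite{marstrand,fo}.

\Cref{sec:prelim} fixes notation. \Cref{sec:occ} proves \cref{thm:null}, and
\cref{sec:area} proves \cref{thm:main}. \Cref{sec:conclusion} states what
remains open.

\section{Preliminaries}\label{sec:prelim}

For a set, $|\cdot|$ denotes Lebesgue outer measure. The letters $c$ and $C$
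denote positive constants that depend only on the dimension $n$ and may change
from line to line.

\begin{definition}[Arcs]
An \emph{arc} is a continuous map $\gamma:[0,1]\to\R^n$ whose length $L(\gamma)$
is finite. It is a \emph{unit arc} if $L(\gamma)=1$, and it is
\emph{polynomial of degree at most $d$} if its coordinates are.
A planar polynomial arc lies on a real algebraic curve.
\end{definition}

We write a rigid motion as $g(x)=Ox+z$, with $O\in O(n)$ and $z\in\R^n$. The
group of rigid motions has dimension
\[
  m=\frac{n(n+1)}2 .
\]
Let $dg$ be the product of Haar probability measure on $O(n)$ and Lebesgue
measure on $\R^n$. For any $g$, any $M\ge1$ and any $0<\sigma\le1$,
\begin{equation}\label{eq:ball}
  \{g':|g'(x)-g(x)|\le\sigma\text{ whenever }|x|\le M\}
  \quad\text{has measure at least}\quad c\,(\sigma/M)^m .
\end{equation}
Indeed, it contains every $g'$ with $\|O'-O\|\le\sigma/(2M)$ and $|z'-z|\le\sigma/2$.

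\begin{definition}[Covering]
A set $E$ \emph{covers} an arc $\gamma$ if some rigid motion $g$ satisfies
$g(\gamma(t))\in E$ for all $t$. It \emph{almost covers} $\gamma$ if some $g$
satisfies this for almost every $t$.
\end{definition}

A nonconstant polynomial arc of length less than one extends to a unit arc of
the same degree. So a set that almost covers all polynomial unit arcs of degree
at most $d$ also almost covers the shorter ones. By scaling, a planar set that
covers all arcs of length at most $\lambda$ has area at least $\lambda^2\mu$.
A disc of diameter one covers every unit arc, so $\mu<1$.

\begin{definition}[Dense families]
A family $\cF$ of planar arcs is \emph{$\eta$-dense} if, for every
$20$-Lipschitz arc $\gamma$ with $\sup|\gamma|\le2$, some $\gamma^*\in\cF$ satisfies
\[
  \sup_t|\gamma^*(t)-\gamma(t)|\le\eta,\qquad L(\gamma^*)\le L(\gamma)+\eta .
\]
\end{definition}

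\begin{lemma}[two dense families]\label{lem:dense}
The polynomial arcs of degree at most $d$ are $(10/\sqrt d)$-dense.
For every $\eta>0$, some finite family of polygonal arcs is $\eta$-dense.
\end{lemma}

The routine proof is in \cref{app:dense}.

Fix a smooth probability density $\varphi$ supported in the unit ball, and put
$\varphi_r(x)=r^{-n}\varphi(x/r)$. For an open set $U$ of finite measure, write
\[
  f_r=\mathbf 1_U*\varphi_r .
\]
Then $0\le f_r\le1$, the function $f_r$ is $(C/r)$-Lipschitz, and
\begin{equation}\label{eq:fr}
  f_r(x)\le Cr^{-n}\,\bigl|\{y\in U:|y-x|\le r\}\bigr| .
\end{equation}

\section{The occupation bound}\label{sec:occ}

We bound the time that a randomly bent arc spends in an open set, for all
placements simultaneously. We treat one short piece of the arc in
\cref{sec:one}, combine separated pieces in \cref{sec:many}, and sum over
scales in \cref{sec:scales}.

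Put $q=2m+1$ and $D=2q-1=2n(n+1)+1$. For $0<\rho\le1$, the
\emph{random polynomial of size $\rho$} is
\begin{equation}\label{eq:Q}
  Q(t)=\rho\sum_{j=0}^{D}\theta_jt^j ,
\end{equation}
where the $\theta_j$ are independent and uniform on $[-1,1]^n$.
On $[0,1]$ we have $|Q|,|Q'|,|Q''|\le C_0$, with $C_0$ depending only on $n$.

\begin{theorem}\label{thm:occ}
There are $\kappa>0$ and $C$, depending only on $n$, with the following property.
Let $M\ge1$, $1/M\le\rho\le1$ and $0<r\le1/2$.
Let $U\subseteq\R^n$ be open with $|U|\le M$, and let $\gamma:[0,1]\to\R^n$ be
continuous with $\sup|\gamma|\le M$. Put $\Gamma=\gamma+Q$, where $Q$ is the
random polynomial of size $\rho$. With probability at least $1-CM^Cr^{1/4}$,
every rigid motion $g$ and every interval $I\subseteq[0,1]$ satisfy
\begin{equation}\label{eq:occ}
  \bigl|\{t\in I:g(\Gamma(t))\in U\}\bigr|
  \le\int_If_r\bigl(g(\Gamma(t))\bigr)\,dt+Cr^\kappa .
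\end{equation}
\end{theorem}

No smoothness of $\gamma$ is assumed. This will let us apply the theorem to
polygonal arcs and to polynomials of very high degree. We use the parameters
\begin{equation}\label{eq:parameters}
  \kappa=\frac1{4\bigl(4q+2nq(q-1)+m\bigr)},\qquad
  s=r^\kappa,\qquad \ell=r^{1/2+\kappa},\qquad h=f_{r/2}-f_r .
\end{equation}
Note that $|h|\le1$ and that $h$ is $(C/r)$-Lipschitz.

\subsection{One short piece}\label{sec:one}

On a time interval of length $\ell$, the polynomial $Q$ is affine up to an error
much smaller than $r$. We therefore average $h$ along $\gamma$ plus an affine
map. For $0\le t\le1-\ell$ and $x,v\in\R^n$, define
\[
  Z_g(t,x,v)=\frac1\ell\int_0^\ell h\bigl(g(\gamma(t+u)+x+uv)\bigr)\,du .
\]

\begin{lemma}[second moment]\label{lem:second}
For every $g$ and $t$,
\[
  \int_{|v|\le C_0}\int_{\R^n}|Z_g(t,x,v)|^2\,dx\,dv\le\frac{CMr}{\ell}.
\]
\end{lemma}

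\begin{proof}
The Fourier transform of $Z_g$ in $x$ is
\[
  \widehat{h\circ g}(\xi)\,a(\xi,v),\qquad
  a(\xi,v)=\frac1\ell\int_0^\ell e^{i\xi\cdot(\gamma(t+u)+uv)}\,du .
\]
Expand the square and integrate in $v$ against a Gaussian. The factors that
involve $\gamma$ have modulus one, so
\[
  \int_{\R^n}|a(\xi,v)|^2e^{-|v|^2/2}\,dv
  \le\frac{C}{\ell^2}\int_0^\ell\!\!\int_0^\ell e^{-(u-u')^2|\xi|^2/2}\,du\,du'
  \le\frac{C}{\ell|\xi|}.
\]
The Gaussian is bounded below on $|v|\le C_0$. Also
$|\widehat{h\circ g}(\xi)|=|\widehat h(O\xi)|$. By Plancherel's theorem, the
integral in the lemma is at most
$C\ell^{-1}\int|\widehat h(\xi)|^2|\xi|^{-1}\,d\xi$.

The kernel $\varphi_{r/2}-\varphi_r$ has integral zero and is supported in the
ball of radius $r$. Hence
$|\widehat h(\xi)|\le C\min(1,r|\xi|)\,|\widehat{\mathbf 1_U}(\xi)|$, and so
$|\widehat h(\xi)|^2/|\xi|\le Cr\,|\widehat{\mathbf 1_U}(\xi)|^2$.
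A second use of Plancherel's theorem and $|U|\le M$ finish the proof.
\end{proof}

Define the set of exceptional positions and velocities
\[
  J_g(t)=\{(x,v):|x|\le C_0,\ |v|\le C_0,\ |Z_g(t,x,v)|>s\}.
\]
Put $\beta=Mr/(\ell s^2)=Mr^{1/2-3\kappa}$. Then
\begin{equation}\label{eq:J}
  |J_g(t)|\le C\beta,\qquad \int|J_g(t)|\,dg\le C\beta .
\end{equation}
The first bound is Chebyshev's inequality. For the second, note that changing
the translation part of $g$ by $z$ has the same effect on $Z_g$ as changing $x$
by $O^{-1}z$. For fixed $O$ and $x$, we may therefore apply Chebyshev's inequality
in $(z,v)$. It remains to integrate over $O(n)$ and $|x|\le C_0$.

\subsection{Many short pieces}\label{sec:many}

The bound $\beta$ is about $r^{1/2}$, while there are about $r^{-m}$ distinguishable
placements in a bounded region. We gain the missing power of $r$ by looking at
$q$ separated times.

\begin{lemma}[separated times]\label{lem:jets}
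If $t_1,\ldots,t_q\in[0,1]$ have mutual distances at least $\sigma$, then
$(Q(t_i),Q'(t_i))_{i=1}^q$ has a density on $\R^{2qn}$ bounded by
$\rho^{-2qn}\sigma^{-2nq(q-1)}$.
\end{lemma}

\begin{proof}
Each coordinate of $Q$ has $D+1=2q$ coefficients. The linear map from the
coefficients to the values and first derivatives at $t_1,\ldots,t_q$ is given by
a confluent Vandermonde matrix. Its determinant has modulus
$\prod_{i<j}|t_i-t_j|^4\ge\sigma^{2q(q-1)}$. There are $n$ coordinates, and the
coefficient vector has density at most $\rho^{-2qn}$.
\end{proof}

\begin{lemma}[one scale]\label{lem:scale}
With probability at least $1-CM^Cr^{1/4}$, every $g$ and every interval
$I\subseteq[0,1]$ satisfy
\[
  \Bigl|\int_Ih\bigl(g(\Gamma(t))\bigr)\,dt\Bigr|\le Cr^\kappa .
\]
\end{lemma}

\begin{proof}
Define
\[
  V(g)=\int_0^{1-\ell}\bigl|Z_g(t,Q(t),Q'(t))\bigr|\,dt,\qquad
  T_g=\{t\in[0,1-\ell]:(Q(t),Q'(t))\in J_g(t)\}.
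\]
We first show that, with the stated probability, $V(g)\le3s$ for all $g$.

Since $|Z_g|\le1$, we have $V(g)\le s+|T_g|$. Suppose $V(g)>2s$, so that $|T_g|>s$.
Call a tuple $(t_1,\ldots,t_q)$ \emph{separated} if its mutual distances are at
least $s/(4q)$. Choose the entries of such a tuple in $T_g$ one at a time. The
earlier entries exclude a set of measure less than $s/2$ at each step. Thus the
separated tuples in $T_g^q$ have measure at least $(s/2)^q$.

For a fixed separated tuple, \cref{lem:jets} gives
\[
  \Prob(t_1,\ldots,t_q\in T_g)\le CM^Cs^{-2nq(q-1)}\prod_{i=1}^q|J_g(t_i)| .
\]
Integrate this over $g$, using the second bound in \cref{eq:J} for one factor
and the first bound for the others. Then integrate over the separated tuples.
Fubini's theorem gives
\begin{equation}\label{eq:expected}
  \E\int\mathbf 1_{\{V(g)>2s\}}\,dg\le CM^C\,s^{-q-2nq(q-1)}\beta^q .
\end{equation}

Now suppose that one motion $g$ has $V(g)>3s$. The definition of $V$ evaluates
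$g$ only at points of norm at most $M+2C_0$. If $g'$ differs from $g$ by at most
$crs$ at all such points, then the Lipschitz bound for $h$ gives $V(g')>2s$.
By \cref{eq:ball}, these motions $g'$ have measure at least $c(rs/M)^m$.
Markov's inequality and \cref{eq:expected} now give
\[
  \Prob\Bigl(\sup_gV(g)>3s\Bigr)
  \le CM^C\,r^{\,q/2-m-\kappa(4q+2nq(q-1)+m)}=CM^Cr^{1/4}.
\]
The last step uses $q/2-m=1/2$ and \cref{eq:parameters}.

Assume from now on that $V(g)\le3s$ for all $g$. Put
\[
  A_g(t)=\frac1\ell\int_t^{t+\ell}h\bigl(g(\Gamma(u))\bigr)\,du .
\]
Taylor's theorem gives $|Q(t+u)-Q(t)-uQ'(t)|\le C_0\ell^2$ for $0\le u\le\ell$.
So $A_g(t)$ differs from $Z_g(t,Q(t),Q'(t))$ by at most $C\ell^2/r\le Cs$, and
$\int_0^{1-\ell}|A_g|\le Cs$. For an interval $I$, we have
\[
  \int_{I\cap[0,1-\ell]}A_g(t)\,dt=\int_0^1h\bigl(g(\Gamma(u))\bigr)\,\omega(u)\,du,
  \qquad
  \omega(u)=\frac{|I\cap[0,1-\ell]\cap[u-\ell,u]|}{\ell}.
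\]
The weight $\omega$ takes values in $[0,1]$ and equals $\mathbf 1_I$ outside three
intervals of length $\ell$. Since $|h|\le1$ and $\ell\le s$, the lemma follows.
\end{proof}

\subsection{Summing over scales}\label{sec:scales}

\begin{proof}[Proof of \cref{thm:occ}]
Apply \cref{lem:scale} at each scale $r_j=2^{-j}r$, $j\ge0$. The failure
probabilities and the errors both form geometric series. Hence, with probability
at least $1-CM^Cr^{1/4}$, all $g$, $I$ and $j$ satisfy
\[
  \int_If_{r_j}\bigl(g(\Gamma(t))\bigr)\,dt\le\int_If_r\bigl(g(\Gamma(t))\bigr)\,dt+Cr^\kappa .
\]
Because $U$ is open, $f_{r_j}(x)\to1$ at every point $x\in U$. Fatou's lemma gives
\cref{eq:occ}.
\end{proof}

\begin{proof}[Proof of \cref{thm:null}]
For (a), take $\gamma=0$, $\rho=1/(D\sqrt n)$ and $M=1/\rho$. Then $L(Q)\le1$.
Fix $r$, depending only on $n$, so that the failure probability in \cref{thm:occ}
is less than one and the error in \cref{eq:occ} is at most $1/2$.
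Let $U$ be an open set containing the given cover. We may assume $|U|\le1$.
Choose $Q$ satisfying \cref{eq:occ}, and a motion $g$ that places $Q$ in $U$.
With $I=[0,1]$, \cref{eq:occ,eq:fr} give $1\le Cr^{-n}|U|+1/2$.
This bounds $|U|$ below by a positive constant, and outer regularity gives (a).

For (b), take $\rho=1$ and $M=1+\sup|\gamma|$. For $j\ge1$, choose an open set
$U_j\supseteq E$ with $|U_j|\le2^{-j(n+1)}$, and use $r=2^{-j}$.
By \cref{eq:occ,eq:fr}, with probability at least $1-CM^C2^{-j/4}$,
\[
  \sup_g\bigl|\{t:g(\Gamma(t))\in E\}\bigr|\le C2^{-j}+C2^{-j\kappa}.
\]
By the Borel--Cantelli lemma, the supremum is zero almost surely. This proves (b)
for coefficient vectors in the cube $[-1,1]^{n(D+1)}$. Adding fixed polynomials to
$\gamma$ proves it on countably many translates of this cube, which cover the
coefficient space.
\end{proof}

\section{The area bound}\label{sec:area}

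From now on $n=2$, so $D=13$. We start with a cover of the test arcs and build
from it a slightly larger cover of all slightly shorter arcs. We replace the given
cover by a union of dyadic squares (\cref{sec:squares}) and place each arc in that
union with few exceptions (\cref{sec:test}). We then cover the exceptions
(\cref{sec:gaps}) and choose a scale at which this is cheap (\cref{sec:choose}).

\begin{theorem}\label{thm:area}
There is an absolute constant $C$ with the following property. Let $0<\eta\le1/3$
and let $\cF$ be $\eta$-dense. Suppose that $E\subseteq\R^2$ almost covers every arc
$\gamma^*+Q$ of length at most one, where $\gamma^*\in\cF$ and $Q$ is a polynomial map
of degree at most $13$. Then
\[
  |E|\ge\mu-C\Bigl(\log\log\frac1\eta\Bigr)^{-1/3}.
\]
\end{theorem}

Since $\mu<1$, we may assume $|E|<1$. By outer regularity, it suffices to prove the
bound for an open set $U\supseteq E$ with $|U|\le1$. Fix such a set, and a parameter
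$0<\eps\le1/100$ to be chosen in \cref{sec:choose}.

\subsection{Full squares}\label{sec:squares}

We use half-open dyadic squares of side at most one. Call such a square $S$
\emph{full} if
\[
  |S\cap U|\ge(1-\eps)|S| .
\]
The maximal full squares are disjoint. Let $a_j$ be the total area of those with
side $2^{-j}$. Then
\begin{equation}\label{eq:aj}
  \sum_{j\ge0}a_j\le\frac{|U|}{1-\eps}.
\end{equation}

For an integer $k\ge0$, put $\delta=2^{-k}$. Let $\cS_k$ be the finite family of maximal
full squares of side at least $\delta$, and let $H_k$ be their union. Every full square
of side $\delta$ lies in $H_k$. Thus a point outside $H_k$ belongs to a square $S$ of
side $\delta$ with
\begin{equation}\label{eq:hole}
  |S\setminus U|>\eps\delta^2 .
\end{equation}

We measure the boundary of $H_k$ by
\[
  p_k=\delta\sum_{S\in\cS_k}\side(S)=\sum_{j=0}^k2^{j-k}a_j .
\]
Exchanging the order of summation and using \cref{eq:aj} gives
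\begin{equation}\label{eq:pk}
  \sum_{k\ge0}p_k=2\sum_{j\ge0}a_j\le3 .
\end{equation}

\subsection{A test arc}\label{sec:test}

Parametrize an arc $\gamma$ of length at most one with constant speed. Its
\emph{sample points} are $z_i=\gamma(i\delta)$ for $0\le i<1/\delta$. Consecutive
sample points are at distance at most $\delta$, and every point of $\gamma$ is within
$\delta$ of a sample point. An index $i$ is an \emph{exception} for a motion $g$ if
$g(z_i)\notin H_k$.

\begin{lemma}[few exceptions]\label{lem:few}
There are absolute constants $A,B,k_0\ge1$ with the following property. Suppose that
\[
  k\ge k_0,\qquad \delta\le\eps,\qquad \eta\le\delta^{B+2},
\]
and put $N=\lceil Ak/\eps^2\rceil$. Then every arc $\gamma$ of length at most $1-34\eps$
has a placement with fewer than $N$ exceptions.
\end{lemma}

\begin{proof}
Translate $\gamma$ so that $\gamma(0)=0$. Let $Q$ be the random polynomial of size
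$\rho=\delta/20$. By \cref{eq:Q},
\[
  \sup|Q|\le14\sqrt2\,\rho\le\delta,\qquad L(Q)\le13\sqrt2\,\rho\le\delta .
\]
Put $r=\delta^B$. We choose $B$ so large that, for all $\delta\le1/100$,
\cref{thm:occ} with $M=20/\delta$ has failure probability at most $1/4$ and error at
most $\delta^2/8$.

\paragraph{Random detours.}
Let $\tau=(\tau_i)$ be independent random vectors, independent of $Q$. With probability
$1-\eps$ put $\tau_i=0$. Otherwise choose $\tau_i$ uniformly in the disc of radius
$4\delta$ about the origin. Define a polygonal arc $\gamma_\tau$ that rests at
$z_i+\tau_i$ during the interval
\[
  I_i=[i\delta,(i+\tfrac12)\delta].
\]
It is affine between consecutive intervals and constant after the last one.
This arc is $18$-Lipschitz and satisfies $\sup|\gamma_\tau|\le1+4\delta$.
We have $L(\gamma_\tau)\le L(\gamma)+2\sum_i|\tau_i|$ and $\E\sum_i|\tau_i|\le4\eps$.
So with probability at least $3/4$,
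\begin{equation}\label{eq:length}
  L(\gamma_\tau)\le L(\gamma)+32\eps\le1-2\eps .
\end{equation}

\paragraph{A finite set of placements.}
Put $F=\{x:f_r(x)\ge1/2\}$. By \cref{eq:fr}, each disc of radius $r$ centered in $F$
contains area at least $cr^2$ of $U$. A maximal $2r$-separated subset of $F$ therefore
has at most $Cr^{-2}$ points. It follows that there is a set $\cN$ of at most
\[
  Cr^{-2}(r\delta^2)^{-3}=C\delta^{-5B-6}
\]
motions with the following property. For each $g$ with $\dist(g(0),F)\le2$, some
$g_0\in\cN$ satisfies
\begin{equation}\label{eq:net}
  |g(x)-g_0(x)|\le r\delta^2\qquad(|x|\le2).
\end{equation}
The set $\cN$ does not depend on $\tau$ or $Q$.

\paragraph{Detecting exceptions.}
For $g_0\in\cN$, define
\[
  X_i(g_0)=\frac2\delta\int_{I_i}(1-f_r)\bigl(g_0(z_i+\tau_i+Q(t))\bigr)\,dt .
\]
Given $Q$, these variables are independent and take values in $[0,1]$.

Suppose that $i$ is an exception for $g_0$, and let $S$ be the square of side $\delta$
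containing $g_0(z_i)$. Fix $t\in I_i$. With probability $\eps$, the argument of
$1-f_r$ is uniform in a disc of radius $4\delta$ whose center is within $\delta$ of
$g_0(z_i)$. This disc contains the $r$-neighborhood of $S$. Since
$1-f_r\ge\mathbf 1_{S\setminus U}*\varphi_r$, the integral of $1-f_r$ over the disc is at
least $|S\setminus U|$. By \cref{eq:hole},
\[
  \E\bigl(X_i(g_0)\mid Q\bigr)\ge\eps\cdot\frac{\eps\delta^2}{16\pi\delta^2}=\frac{\eps^2}{16\pi}.
\]
We have $e^{-x}\le1-x/2$ on $[0,1]$. If $g_0$ has at least $N$ exceptions, it follows that
\[
  \Prob\Bigl(\sum_iX_i(g_0)\le1\Bigm|Q\Bigr)
  \le e\prod_i\E\bigl(e^{-X_i(g_0)}\mid Q\bigr)
  \le e\exp\Bigl(-\frac{Ak}{32\pi}\Bigr).
\]
The set $\cN$ has at most $C2^{(5B+6)k}$ elements. For a large absolute constant $A$,
a union bound shows that, with probability at least $7/8$,
\begin{equation}\label{eq:detect}
  \sum_iX_i(g_0)>1\quad\text{for every $g_0\in\cN$ with at least $N$ exceptions.}
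\end{equation}

\paragraph{Fixing the arc.}
By Markov's inequality, with probability at least $3/4$ the vector $\tau$ is such that
\cref{eq:detect} holds for a set of $Q$ of probability at least $1/2$. Fix such a $\tau$
that also satisfies \cref{eq:length}. By density, choose $\gamma^*\in\cF$ with
\[
  \sup|\gamma^*-\gamma_\tau|\le\eta\le r\delta^2,\qquad L(\gamma^*)\le L(\gamma_\tau)+\eta .
\]
Apply \cref{thm:occ} to $\gamma^*$. Its failure probability is at most $1/4$, so we can
fix $Q$ satisfying both \cref{eq:detect} and \cref{eq:occ}. The arc $\Gamma=\gamma^*+Q$
satisfies
\[
  \sup|\Gamma|\le2,\qquad L(\Gamma)\le1-2\eps+\eta+\delta\le1 .
\]

\paragraph{Finding the placement.}
By hypothesis, some motion $g$ has $g(\Gamma(t))\in U$ for almost every $t$.
Apply \cref{eq:occ} to $I_i$, which has length $\delta/2$. We obtain
\begin{equation}\label{eq:small}
  \frac2\delta\int_{I_i}(1-f_r)\bigl(g(\Gamma(t))\bigr)\,dt\le\frac\delta4
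  \qquad\text{for every }i .
\end{equation}
In particular, $g(\Gamma(t))\in F$ for some $t$. Hence $\dist(g(0),F)\le2$, and some
$g_0\in\cN$ satisfies \cref{eq:net}.

For $t\in I_i$, the points $g(\Gamma(t))$ and $g_0(z_i+\tau_i+Q(t))$ are at distance at most
$2r\delta^2$. The function $f_r$ is $(C/r)$-Lipschitz, so \cref{eq:small} gives
$X_i(g_0)\le\delta/4+C\delta^2$. There are $1/\delta$ indices. Thus
$\sum_iX_i(g_0)\le1/4+C\delta<1$ when $k_0$ is large. By \cref{eq:detect}, the motion
$g_0$ has fewer than $N$ exceptions.
\end{proof}

\subsection{Closing the gaps}\label{sec:gaps}

An arc with fewer than $N$ exceptions lies within $O(N\delta)$ of $H_k$. The whole
neighborhood of this radius may add area of order $N^2p_k$, which is too much.
We save a factor $N$ by keeping only the points that are near a long chain of full squares.

\begin{lemma}[gap bound]\label{lem:gap}
For integers $N\ge1$ and $k\ge0$, there is a measurable set $W$ with
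\[
  |W|\le\frac{|U|}{1-\eps}+864Np_k+144\pi N^2\delta^2
\]
that covers every arc of length at most one having a placement with fewer than $N$ exceptions.
\end{lemma}

\begin{proof}
Put $R=6N\delta$, and define
\[
  w(x)=\sum_{\substack{S\in\cS_k\\ \dist(x,S)\le R}}\min(\side(S),R),
  \qquad
  W=H_k\cup\{x:w(x)\ge R/18\}\cup\{x:|x|\le2R\}.
\]

We first estimate the area. For a square of side $\lambda$, the points outside it and
within distance $R$ have area $4\lambda R+\pi R^2$. Moreover,
$\min(\lambda,R)(4\lambda R+\pi R^2)\le8\lambda R^2$. Summing over $\cS_k$ gives
\[
  \int_{\R^2\setminus H_k}w(x)\,dx\le\frac{8R^2p_k}{\delta}.
\]
By Markov's inequality, the part of $\{w\ge R/18\}$ outside $H_k$ has area at most
$144Rp_k/\delta=864Np_k$. The disc has area $144\pi N^2\delta^2$, and \cref{eq:aj} bounds $|H_k|$.

We now prove coverage. An arc of diameter less than $2R$ fits in the disc.
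Take an arc of diameter at least $2R$, placed with fewer than $N$ exceptions, and let $x$
be any of its points. Some point of the arc is at distance at least $R$ from $x$.
So one sample point is within $\delta$ of $x$, and another is at distance at least
$R-\delta\ge(4N+1)\delta$. The distance from $x$ changes by at most $\delta$ between
consecutive sample points. Hence, for each $j=1,\ldots,2N$, some sample point has its
distance from $x$ in $[2j\delta,(2j+1)\delta]$.

These $2N$ points lie within $R$ of $x$ and have mutual distances at least $\delta$.
Indeed, their distances from $x$ differ pairwise by at least $\delta$. At least $N$ of
them lie in $H_k$. A square of side $\lambda\ge\delta$ has diameter $\sqrt2\,\lambda$, so it
contains at most $1+\sqrt2\,\lambda/\delta\le3\lambda/\delta$ of them. The squares of $\cS_k$
within distance $R$ of $x$ therefore have total side length at least $N\delta/3=R/18$.
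Truncating each side at $R$ preserves this lower bound. Thus $w(x)\ge R/18$, and $x\in W$.
\end{proof}

\subsection{Choosing the scale}\label{sec:choose}

The main error in \cref{lem:gap} is of order $kp_k/\eps^2$. The series $\sum p_k$ converges
and the series $\sum1/k$ does not, so this error is small for some $k$.

\begin{proof}[Proof of \cref{thm:area}]
By increasing $C$, we may assume that $\eta$ is smaller than any given absolute constant. Put
\[
  K=\Bigl\lfloor\frac{\log_2(1/\eta)}{B+2}\Bigr\rfloor,\qquad \eps=(\log K)^{-1/3}.
\]
Then $\eps\le1/100$ and $\log K\ge\frac12\log\log(1/\eta)$. The sum of $1/k$ over
$\sqrt K\le k\le K$ is at least $\frac13\log K$. By \cref{eq:pk}, some $k$ in this range satisfies
\[
  kp_k\le\frac9{\log K}=9\eps^3 .
\]

Since $k\le K$, we have $\eta\le\delta^{B+2}$. Since $k\ge\sqrt K$, we also have $k\ge k_0$
and $k\ge1/\eps$, and hence $\delta\le\eps$. So \cref{lem:few} applies, with
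$N\le2Ak/\eps^2$. This gives
\[
  Np_k\le18A\eps,\qquad N\delta\le2Ak^32^{-k}\le\frac1k\le\eps .
\]
By \cref{lem:few,lem:gap}, there is a set $W$ that covers every arc of length at most
$1-34\eps$ and has area at most $|U|/(1-\eps)+C\eps$. Therefore
\[
  (1-34\eps)^2\mu\le\frac{|U|}{1-\eps}+C\eps .
\]
Both $\mu$ and $|U|$ are at most one, so $|U|\ge\mu-C\eps$, as required.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The inequality $\mu_d\le\mu$ is immediate. For the lower bound in (a), we may assume
$d\ge900$ after increasing $C$. Let $\cF$ consist of the polynomial arcs of degree at most
$d$. By \cref{lem:dense}, it is $\eta$-dense with $\eta=10/\sqrt d$. Adding a polynomial of
degree at most $13$ preserves this family. \Cref{thm:area} now gives the stated bound, even
for sets that only almost cover the polynomial unit arcs. Letting $d\to\infty$ gives the
assertion about algebraic arcs.

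For (b), choose $\eta$ so that the error in \cref{thm:area} is at most $\eps$. Then take the
finite $\eta$-dense family of polygonal arcs from \cref{lem:dense}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The infimum area needed to cover all algebraic unit arcs is exactly Moser's constant
$\mu$, and arcs of bounded degree determine $\mu$ to any accuracy (\cref{thm:main}).
The same accuracy is reached by finitely many polygonal arcs with polynomial bends of
degree $13$. In every dimension, polynomial arcs of one fixed degree cannot be packed
into a null set (\cref{thm:null}).

\paragraph{Further directions.}
We have not found the value of $\mu$ or $\alpha$, and we do not improve the numerical
bounds of \cite{keller}. The convergence in \cref{thm:main} is far too slow for computation.
Whether $\mu<\alpha$ also remains open.
The least $d$ with $\mu_d>0$ lies between $3$ and $13$, and the maximal estimates of
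\cite{cgy,zahl} may determine it.
Finally, our proof of \cref{thm:main} is planar. In $\R^n$ the argument of \cref{lem:gap}
loses a factor $N^{n-1}$ in place of $N$, and the choice of scale in \cref{sec:choose} no
longer absorbs it. We do not know whether algebraic arcs require the full volume when $n\ge3$.

\appendix
\section{Two dense families}\label{app:dense}

\begin{proof}[Proof of \cref{lem:dense}]
Let $\gamma$ be $20$-Lipschitz with $\sup|\gamma|\le2$.

For the first family, use the Bernstein polynomial
\[
  \gamma^*(t)=\sum_{j=0}^d\gamma(j/d)\,b_{j,d}(t),\qquad b_{j,d}(t)=\binom djt^j(1-t)^{d-j}.
\]
If $Y$ is binomial with parameters $d$ and $t$, then $\gamma^*(t)=\E\,\gamma(Y/d)$. Hence
\[
  |\gamma^*(t)-\gamma(t)|\le20\,\E|Y/d-t|\le\frac{10}{\sqrt d}.
\]
The derivative of $\gamma^*$ is
\[
  d\sum_{j=0}^{d-1}\bigl(\gamma((j+1)/d)-\gamma(j/d)\bigr)\,b_{j,d-1}(t),
\]
and each $b_{j,d-1}$ has integral $1/d$. So $L(\gamma^*)\le L(\gamma)$.

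For the second family, fix an integer $\nu\ge11/\eta$. Take the arcs that are affine on each
interval $[j/\nu,(j+1)/\nu]$ and whose vertices are points of $\nu^{-2}\mathbb Z^2$ of norm at
most $3$. There are finitely many. Interpolating $\gamma$ at the times $j/\nu$ changes it by at
most $10/\nu$ and does not increase its length. Rounding each vertex to the grid moves it by at
most $\nu^{-2}$, and adds at most $2/\nu$ to the length. The resulting arc is in the family, and
both errors are at most $11/\nu\le\eta$.
\end{proof}

\end{document}
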